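\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{The}{Theorem}[section]
\newtheorem{Pro}[The]{Proposition}
\newtheorem{Lem}[The]{Lemma}
\newtheorem{Cor}[The]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[The]{Definition}
\newtheorem{Hypo}[The]{Assumption}
\newtheorem{Rem}[The]{Remark}
\newcommand\PP{\mathbb P}
\newcommand\EE{\mathbb E}
\newcommand\RR{\mathbb R}
\newcommand\cA{\mathcal A}
\newcommand\cC{\mathcal C}
\newcommand\cD{\mathcal D}
\newcommand\cE{\mathcal E}
\newcommand\cH{\mathcal H}
\newcommand\cM{\mathcal M}
\newcommand\sH{\mathsf H}
\newcommand\sT{\mathsf T}
\newcommand\be{\mathbf e}
\newcommand\one{\mathbf 1}
\newcommand\eps{\varepsilon}
\newcommand\vt{\vartheta}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\cyc}{cyc}
\DeclareMathOperator{\Tr}{Tr}
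\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Ber}{Ber}

\title[Large deviations at all sparsities]{Large deviations of the largest eigenvalue of sparse Wigner matrices at all sparsities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a large deviation principle for the largest eigenvalue of an Erd\H{o}s--R\'enyi graph with i.i.d.\ centred weights, in the whole range $1\lesssim np\ll n$. The weights may have sub-Gaussian or stretched exponential tails, and either tail may be the heavier one. A single variational problem over finite weighted graphs gives the rate function in the subcritical, critical and supercritical regimes. This extends the theorem of Augeri and Basak, which requires $np\gg\log n$ and sub-Gaussian weights with a dominant right tail, and joins it to the results of Ganguly, Hiesmayr and Nam for constant mean degree. It confirms the rate function that Augeri and Basak predicted for bounded weights and $np\asymp\log n$. It also shows that the mechanisms they suggested for a dominant left tail and for stretched exponential tails are not optimal in general.
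\end{abstract}
\maketitle

\section{Introduction and main results}

\subsection{Setup and main results}
The upper tail of the top eigenvalue of a sparse weighted random graph is understood in two separate ranges of the mean degree $np$. Ganguly and Nam \cite{GN}, and Ganguly, Hiesmayr and Nam \cite{GHN}, treated constant $np$. Augeri and Basak \cite{AB} treated $\log n\ll np\ll n$, for sub-Gaussian weights whose right tail is at least as heavy as the left one. Between these ranges lies the transition at which outliers appear in the typical spectrum. The purpose of this paper is to prove one theorem that covers both ranges and everything between them, with no ordering of the tails and for tails heavier than Gaussian as well.

\begin{Def}[Sparse Wigner matrix]
Let $G$ and $\Xi=(\xi_{ij})$ be independent $n\times n$ symmetric matrices with independent entries on and above the diagonal. The $\xi_{ij}$ are $\Ber(p)$. The $G_{ij}$, $i<j$, have a common centred law of variance one, and the $G_{ii}$ have a common centred law. Neither law depends on $n$. Put $d:=np$, $W:=(G_{ij}\xi_{ij})_{i,j}$ and $X:=W/\sqrt d$.
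\end{Def}

Throughout, $x/0:=+\infty$ for $x>0$ and $0/0:=0$.

\begin{Hypo}[Tails of index $\vt$]\label{hyp}
There are $\vt\in(0,2]$ and $\alpha,\beta_+,\beta_-\in[0,\infty)$ such that, as $x\to+\infty$,
\begin{align*}
\lim x^{-\vt}\log\PP(G_{11}\ge x)&=-\frac1{2\alpha},& \limsup x^{-\vt}\log\PP(G_{11}\le -x)&<0,\\
\lim x^{-\vt}\log\PP(G_{12}\ge x)&=-\frac1{2\beta_+},& \limsup x^{-\vt}\log\PP(G_{12}\le -x)&=-\frac1{2\beta_-}.
\end{align*}
If $\beta_->\beta_+$, the last $\limsup$ is assumed to be a limit. We write $\beta:=\beta_+\vee\beta_-$.
\end{Hypo}

By Chernoff's bound and the G\"artner--Ellis theorem, the hypothesis of \cite{AB} falls under the case $\vt=2$, $\beta_-\le\beta_+$. Define the scale, the speed and the rescaled matrix by
\[
\sigma^2:=d+(\log n)^{2/\vt},\qquad N:=\sigma^\vt,\qquad Y:=W/\sigma .
\]
We assume that $d/\sigma^2$ converges, as it always does along a subsequence, and set
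\[
\rho:=\lim\frac d{\sigma^2}\in[0,1],\qquad \gamma:=\lim\frac{\log n}N=(1-\rho)^{\vt/2}.
\]
The regime is \emph{supercritical} if $\rho=1$, \emph{critical} if $0<\rho<1$, and \emph{subcritical} if $\rho=0$. Let $\mu_\rho$ be the semicircle law of variance $\rho$, with $\mu_0=\delta_0$. For $\lambda>2\sqrt\rho$ its Stieltjes transform $m=m_\rho(\lambda)$ satisfies
\begin{equation}\label{eq:m}
m=\frac2{\lambda+\sqrt{\lambda^2-4\rho}},\qquad \frac1m+\rho m=\lambda .
\end{equation}

\begin{Def}[Rate function]\label{def:rate}
Let $L(\theta):=\EE e^{\theta G_{12}^2}$ and $h_L(x):=\sup_{\theta\in\RR}\{\theta x-L(\theta)+1\}$. For $s\ge0$ put
\[
h(s):=\begin{cases}\rho\,h_L(1+s/\rho)&\text{if $\vt=2$ and $\rho>0$},\\ s^{\vt/2}/(2\beta)&\text{otherwise}.\end{cases}
\]
A \emph{pattern} is a pair $(K,s)$ where, for some $k\ge1$, $K$ is a $k\times k$ symmetric matrix with nonnegative diagonal and $s\in[0,\infty)^k$. Its \emph{energy} is
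\[
\cE(K,s):=\sum_i\frac{K_{ii}^\vt}{2\alpha}+\sum_{i<j}\Big(\frac{(K_{ij})_+^\vt}{2\beta_+}+\frac{(K_{ij})_-^\vt}{2\beta_-}\Big)+\sum_ih(s_i).
\]
The \emph{cycle rank} $\cyc(\Gamma)$ of a graph $\Gamma$ is its number of edges, loops included, minus its number of vertices, plus its number of components. We write $\cyc(K)$ for the cycle rank of the graph of nonzero entries of $K$. With $\lambda_1$ the largest eigenvalue, a pattern is \emph{$\lambda$-admissible} if $\lambda_1(K+m\diag(s))\ge1/m$. For $\lambda>2\sqrt\rho$ set
\begin{equation}\label{eq:J}
J(\lambda):=\inf\big\{\cE(K,s)+\gamma(\cyc(K)-1):\ (K,s)\text{ is $\lambda$-admissible}\big\}.
\end{equation}
Let $\lambda_*:=\sup\big(\{2\sqrt\rho\}\cup\{\lambda:J(\lambda)\le0\}\big)$. Finally, let $I:=+\infty$ on $(-\infty,\lambda_*)$, $I(\lambda_*):=0$, and $I:=J$ on $(\lambda_*,\infty)$.
\end{Def}

Our main result is the following.

\begin{The}[All sparsities]\label{thm:main}
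Let $1\lesssim np\ll n$. Under Assumption \ref{hyp}, $\lambda_1(Y)$ satisfies a large deviation principle with speed $N$ and good rate function $I$. In particular $\lambda_1(Y)\to\lambda_*$ in probability. Moreover, for every $\lambda>2\sqrt\rho$,
\begin{equation}\label{eq:main}
\lim_{n\to\infty}\frac1N\log\PP\big(\lambda_1(Y)\ge\lambda\big)=-J(\lambda)_+ .
\end{equation}
\end{The}

The next statement was predicted in \cite[Section 1.2]{AB} for bounded weights and $b>1/h_L(2)$.

\begin{Cor}[Critical regime, light tails]\label{cor}
Let Assumption \ref{hyp} hold with $\vt=2$ and $\alpha=\beta=0$, and let $np/\log n\to b\in(0,\infty)$. For every $t>2$,
\[
\lim_{n\to\infty}\frac1{np}\log\PP\big(\lambda_1(X)\ge t\big)=-\Big(h_L\Big(\frac t{m_1(t)}\Big)-\frac1b\Big)_+ .
\]
\end{Cor}

Indeed, finite energy forces $K=0$, so $J(\lambda)=h(m^{-2})-\gamma$. It remains to note that $\gamma/\rho=1/b$, $m_\rho(\sqrt\rho\,t)=m_1(t)/\sqrt\rho$ and $1+m_1(t)^{-2}=t/m_1(t)$.

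The variational problem \eqref{eq:J} simplifies as follows.

\begin{Pro}[Form of the rate function]\label{prop:form}
Let Assumption \ref{hyp} hold.
\begin{enumerate}
\item[(a)] Let $\vt=2$ and $\rho=1$. For $z\ge0$ put
\[
\widehat\varphi(z):=\inf\Big\{\frac{r^2}{2\alpha}+h_L(1+s):\ r+ms\ge z,\ r,s\ge0\Big\},\qquad \varphi(z):=\frac{z^2}{4\beta_+}\wedge\widehat\varphi(z).
\]
Then
\begin{equation}\label{eq:twoblock}
J(\lambda)=\inf_{0\le z_+,z_-\le1/m}\Big\{\varphi(z_+)+\varphi(z_-)+\frac{(1/m-z_+)(1/m-z_-)}{2\beta_-}\Big\}.
\end{equation}
If $\beta_-\le\beta_+$, then $J(\lambda)=\varphi(1/m)$, which is the rate function of \cite{AB}.
\item[(b)] If $\vt=2$, one may restrict \eqref{eq:J} to complete graphs with some loops. Hence the problem is finite dimensional when $\gamma>0$.
\item[(c)] If $\vt<2$ or $\rho=0$, one may restrict \eqref{eq:J} to $s=0$.
\end{enumerate}
\end{Pro}

\begin{Rem}\label{rem}
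We list some consequences.
\begin{enumerate}
\item[(i)] Formula \eqref{eq:twoblock} describes two blocks joined by negative weights. Each block is a large positive clique or a single vertex of high degree. For $\beta_->\beta_+$ it was conjectured in \cite{AB} that a bipartite graph with negative weights takes the place of the clique. Such a graph has energy at least $1/(2\beta_-m^2)$, whereas two cliques with $z_\pm=\beta_+/((\beta_++\beta_-)m)$ give
\[
J(\lambda)\le\frac1{2(\beta_++\beta_-)m^2}.
\]
Let $\alpha=0<\beta_+<\beta_-$ and let $\lambda$ be large. Since $\liminf_{x\to\infty}h_L(x)/x\ge1/(2\beta_-)$, this is strictly cheaper than the bipartite graph, the single clique and the single vertex.
\item[(ii)] For $\vt<2$ and $\rho=1$, part (c) and homogeneity give $J(\lambda)=Cm^{-\vt}$ with $C$ depending only on $\vt,\alpha,\beta_\pm$. This is the form found in \cite{Au} for dense matrices. In \cite{AB} the deviation was expected to come from one large entry. However, if $\alpha=0$, $\beta=\beta_+>0$ and $\vt>\log_23$, a triangle with weights $1/(2m)$ is cheaper, by the factor $3\cdot2^{-\vt}$.
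\item[(iii)] For $\vt=2$, $\rho=0$, $\alpha=0$ and $\beta=\beta_+$, part (c) and the Motzkin--Straus theorem \cite{MS} give
\[
J(\lambda)=\min_{k\ge2}\Big\{\frac{k(k-3)}2+\frac{\lambda^2k}{4\beta(k-1)}\Big\}.
\]
So the formula of \cite{GN} holds for all $1\lesssim np\ll\log n$.
\item[(iv)] Only forests can make \eqref{eq:J} nonpositive, and a forest has $\lambda_1(K)^2\le\sum_{i<j}K_{ij}^2$. Thus in case (c) the typical value is $\lambda_*=z+\rho/z$, where $z=\sqrt\rho\vee(2\beta\gamma)^{1/\vt}$.
\end{enumerate}
\end{Rem}

If $np\ll\log n$ and the tails are lighter than Gaussian, then $J\equiv+\infty$, because the scale $\sqrt{\log n}$ is too large. The same proof works at the correct scale.

\begin{The}[Subcritical regime, light tails]\label{thm:light}
Let $1\lesssim np\ll\log n$, and assume $\EE\exp(|G_{ij}|^{2+\eps_0})<\infty$ for some $\eps_0>0$ and all $i,j$. Define $\theta_n$ by $L(\theta_n)=(\log n)/d$, and now let $\sigma^2:=(\log n)/\theta_n$. Then $\lambda_1(W)/\sigma$ satisfies a large deviation principle with speed $\log n$. The rate function is $\lambda^2-1$ for $\lambda\ge1$ and $+\infty$ for $\lambda<1$.
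\end{The}

\subsection{Background and related works}
For dense Wigner matrices, large deviations of $\lambda_1$ were obtained in \cite{GH,AGH,CDG} for sub-Gaussian entries. For stretched exponential entries they were obtained in \cite{Au}, following the work \cite{BC} on the spectral measure. For constant $np$, Theorems \ref{thm:main} and \ref{thm:light} correspond to the results of \cite{GN} for Gaussian weights and of \cite{GHN} for Weibull weights with comparable tails. The rate function $\lambda^2-1$ appeared earlier for unweighted graphs \cite{BBG}. For $np\asymp\log n$ and bounded weights, the typical value of $\lambda_1$ was found in \cite{ADK,TY}. We know of no earlier large deviation principle in the critical regime.

Our proofs do not use the main theorem of \cite{AB}, but they take two ideas from that paper. One is to split the top eigenvector into a localised part and a flat part. The other is that an Efron--Stein type inequality gives improved concentration on flat vectors. The truncation for $\vt<2$ follows \cite{BC,Au}. Controlling the vertices of typical degree by the nonbacktracking matrix is due to \cite{BBK,ADK}. We also use a discrete form of the IMS localisation formula \cite[Section 3.1]{CFKS}, and the mass-shifting argument of \cite{MS}, whose theorem entered this subject in \cite{GN}.

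\subsubsection*{Scope of the assumptions}
Apart from Theorem \ref{thm:light}, we do not look for the correct scale and speed when $J\equiv+\infty$. This leaves out, for instance, tails like $\exp(-x^2\log x)$ when $np\ll\log n$. We also do not determine the speed of the lower tail, which is larger than $N$.

\subsection{Notational conventions}
We write $\cH_n$ for the real symmetric $n\times n$ matrices, $\mathbb B^n$ for the Euclidean unit ball, and $\|\cdot\|$ for the Euclidean and operator norms. For a matrix $A$, the submatrix with rows in $V$ and columns in $S$ is $A_{V,S}$, and $A_S:=A_{S,S}$. The constant unit vector, in any dimension, is $\be$. Constants $c,C>0$ do not depend on $n$ and may change from line to line. All estimates are for large $n$. An event is \emph{negligible} if, for every $M$, its probability is eventually at most $e^{-MN}$. Unless an argument is displayed, $m=m_\rho(\lambda)$.

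In the setting of Theorem \ref{thm:light} we put $Y:=W/\sigma$, $N:=\log n$, $\vt:=2$, $\alpha=\beta_\pm:=0$ and $h(s):=s$. Here $\theta_n\to\infty$ and $L(\theta)\ge e^\theta$. Hence $\theta_n=O(\log\log n)$, $\rho=\lim\theta_n/L(\theta_n)=0$ and $\gamma=1$, and \eqref{eq:J} gives $J(\lambda)=\lambda^2-1$. With this convention, Sections \ref{sec:lower} and \ref{sec:crit} treat both theorems at once. In both settings,
\begin{equation}\label{eq:entropy}
d=e^{o(N)},\qquad n=e^{N(\gamma+o(1))},\qquad p=e^{-N(\gamma+o(1))}.
\end{equation}

\subsection*{Organisation of the rest of the paper}
Section \ref{sec:outline} explains the strategy and Section \ref{sec:lower} proves the lower bounds. The upper bound is proved in Sections \ref{sec:conc} and \ref{sec:super} for $\gamma=0$, and in Section \ref{sec:crit} for $\gamma>0$. Section \ref{sec:var} studies \eqref{eq:J} and completes the proofs.

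\section{Outline of the proof}\label{sec:outline}

\subsection{The lower bound}
Suppose that $Y_S=K$ on a bounded set $S$, and that $\sum_{j\notin S}Y_{ij}^2=\rho+s_i$ for $i\in S$. If the resolvent of $Y_{S^c}$ acts like the scalar $m$, then by \eqref{eq:m} the Schur complement of $\lambda-Y$ on $S$ is $1/m-K-m\diag(s)$. This explains admissibility. By \eqref{eq:entropy}, the expected number of copies in $\Xi$ of a connected graph $\Gamma$ is $e^{-N\gamma(\cyc(\Gamma)-1)+o(N)}$. This explains the second term of \eqref{eq:J}. We need no isotropic local law, since permutation invariance gives the required information on the resolvent.

\subsection{The upper bound: the supercritical case}
Let $\vt=2$. We split a top eigenvector as $v+w$, where $v$ carries its $k$ largest coordinates and $\sqrt D\ll k\ll D:=d/\log(1/p)$. The upper bound on $k$ makes a union bound over $v$ free. The lower bound makes the supremum of the quadratic form over $w$ concentrate at a speed larger than $d$. What remains is an inequality for $v$ alone, whose probability is bounded by an explicit Laplace transform. For $\vt<2$, the endpoints of the few very large entries play the role of the support of $v$.

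\subsection{The upper bound: the critical and subcritical cases}
Now each vertex costs $\log n\asymp N$ in a union bound, and there may be polynomially many atypical vertices. We first show that deleting them removes all outliers. A slowly varying cutoff then moves the eigenvalue to one component of a neighbourhood of the atypical vertices. Such a component is a connected core of bounded size with trees attached, and the trees can be eliminated without loss. A union bound over connected cores gives exactly \eqref{eq:J}.

\section{Large deviation lower bounds}\label{sec:lower}

\subsection{Typical behaviour of the resolvent}
Given $\lambda>2\sqrt\rho$, fix $\lambda_0\in(2\sqrt\rho,\lambda)$ and set
\begin{equation}\label{eq:f}
f(t):=(\lambda-t\wedge\lambda_0)^{-1}.
\end{equation}
This function is positive, bounded, Lipschitz and nondecreasing, and $\int f\,d\mu_\rho=m$.

\begin{Lem}\label{lem:esd}
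Let $V\subset[n]$ with $|V|\sim n$, let $g$ be bounded, continuous and monotone, and let $\delta>0$. Then $\big||V|^{-1}\Tr g(Y_V)-\int g\,d\mu_\rho\big|\le\delta$ with probability at least $1-e^{-cn}$.
\end{Lem}

\begin{proof}
The expected spectral measure of $Y_V$ tends to $\mu_\rho$. For $\rho>0$ this is Wigner's theorem under Lindeberg's condition \cite[Theorem 2.9]{BS}, which holds as $d\to\infty$. For $\rho=0$ it follows from $\EE\Tr Y^2=o(n)$. By interlacing, changing one row and column changes $\Tr g(Y_V)$ by $O(1)$. The bounded differences inequality concludes.
\end{proof}

\begin{Lem}\label{lem:perm}
Let $R\in\cH_q$, $x\in\RR^q$, and let $\Pi$ be a uniform permutation matrix. Then
\[
\Big|\EE\langle\Pi x,R\,\Pi x\rangle-\frac{\Tr R}q\|x\|^2\Big|\le2\|R\|\Big(\langle x,\be\rangle^2+\frac{\|x\|^2}q\Big).
\]
\end{Lem}

\begin{proof}
By symmetry $\EE\,\Pi^{\top}R\,\Pi=a\,\mathrm{Id}+(b-a)\be\be^{\top}$, where the eigenvalues $a,b$ have modulus at most $\|R\|$. Taking traces gives $qa+b-a=\Tr R$. So the difference to be bounded equals $(b-a)(\langle x,\be\rangle^2-\|x\|^2/q)$.
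\end{proof}

\subsection{Large deviation estimates}
For $x>0$ the tail assumptions give
\begin{equation}\label{eq:entry}
\lim\frac1N\log\PP(G_{11}\ge x\sigma)=-\frac{x^\vt}{2\alpha},\qquad \limsup\frac1N\log\PP(\pm G_{12}\ge x\sigma)=-\frac{x^\vt}{2\beta_\pm}.
\end{equation}
The $\limsup$ is a limit, except possibly for the minus sign when $\beta_-\le\beta_+$. Next we consider the degree of a vertex.

\begin{Lem}\label{lem:deg}
Let $Z:=\sum_{j\in V}Y_{1j}^2$, where $1\notin V$ and $|V|\sim n$. Then $Z\to\rho$ in probability, and $N^{-1}\log\PP(Z\ge\rho+s)\to-h(s)$ for every $s>0$.
\end{Lem}

\begin{proof}
The first claim holds because $\EE Z\to\rho$ and $\operatorname{Var}Z=O(d/\sigma^4)$. Write $G$ for $G_{12}$. For $\theta\ge0$,
\begin{equation}\label{eq:lapZ}
\log\EE e^{\theta\sigma^2Z}=|V|\log\big(1+p(L(\theta)-1)\big)\le d(L(\theta)-1).
\end{equation}

\emph{Upper bound in the setting of Theorem \ref{thm:main}.} If $\vt=2$, then $N=\sigma^2$ and $L$ is finite below $1/(2\beta)$, so Chernoff's bound suffices. If $\vt<2$, take $0<a<1/(2\beta)$, $t=s\sigma^2$ and $\theta=at^{\vt/2-1}\to0$. On $\{G^2\le t\}$ we have $\theta G^2\le a|G|^\vt$. Hence
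\[
\EE\exp(\theta G^2\one_{G^2\le t})\le1+\theta+\theta^2\,\EE\big[G^4e^{a|G|^\vt}\big]=1+\theta(1+o(1)).
\]
Therefore $\PP(Z\ge\rho+s)\le d\,\PP(G^2>t)+e^{-\theta t(1+o(1))}\le\exp(-as^{\vt/2}N(1+o(1)))$.

\emph{Lower bound in the setting of Theorem \ref{thm:main}.} Let $\vt=2$ and $\rho>0$. Replacing $G^2$ by $G^2\wedge t$ decreases $Z$ and turns $L$ into an everywhere finite function $L_t$. The G\"artner--Ellis theorem \cite[Theorem 2.3.6]{DZ} gives the lower bound with $h_{L_t}$ in place of $h_L$. For $x>1$, the continuous functions $\theta x-L_t(\theta)$ decrease to $\theta x-L(\theta)$ as $t\uparrow\infty$, and they attain their maxima in a common compact subset of $[0,\infty)$. So $h_{L_t}(x)\downarrow h_L(x)$.

In the other cases, with probability bounded below, vertex $1$ has a neighbour in $V$ and the neighbours after the first contribute at least $\rho-\delta$ to $Z$. Require the first weight to have square at least $(s+\delta)\sigma^2$, use \eqref{eq:entry}, and let $\delta\to0$.

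\emph{Setting of Theorem \ref{thm:light}.} For $a<1$, Jensen's inequality gives $dL(a\theta_n)\le dL(\theta_n)^a=o(\log n)$. So \eqref{eq:lapZ} yields $\PP(Z\ge s)\le n^{-as+o(1)}$. Now let $a>1$. There is $x_n\ge1/2$ with
\[
q_n:=\PP(G^2\ge x_n)\ge L(\theta_n)e^{-a\theta_nx_n}.
\]
Otherwise, integration by parts would give $L(\theta_n)\le e^{\theta_n/2}+L(\theta_n)\int_{1/2}^\infty\theta_ne^{-(a-1)\theta_nx}dx=o(L(\theta_n))$. The moment assumption forces $x_n=O(\theta_n^{2/\eps_0})=o(\sigma^2)$. Let $j:=\lceil s\sigma^2/x_n\rceil=o(\log n)$. The probability that exactly $j$ of the $W_{1i}^2$, $i\in V$, are at least $x_n$ is at least
\[
(|V|pq_n/j)^je^{-2d}\ge e^{-a\theta_nx_nj-2d}=n^{-as+o(1)}.
\]
On this event $Z\ge s$. Let $a\to1$ in both bounds.
\end{proof}

Since $h(s)\to\infty$ as $s\to\infty$ and $\log n=O(N)$, for every $M$ there is $C_0$ such that
\begin{equation}\label{eq:rows}
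\PP\Big(\max_i\sum_jY_{ij}^2>C_0\Big)\le e^{-MN}.
\end{equation}
The next consequence will be used for the upper bounds.

\begin{Lem}\label{lem:finite}
Let $\Gamma$ be a fixed graph on $[k]$, with loops allowed. Let $Y^\Gamma$ have entries $G_{ij}/\sigma$ on the edges of $\Gamma$ and zero elsewhere. Let $Z_1,\dots,Z_k$ be independent copies of $Z$, independent of $Y^\Gamma$. For $\lambda>2\sqrt\rho$ and $\delta>0$,
\[
\limsup\frac1N\log\PP\Big(\lambda_1\big(Y^\Gamma+m\diag((Z_i-\rho)_+)\big)\ge\frac1m+\delta\Big)\le-J(\lambda)+\gamma(\cyc(\Gamma)-1).
\]
\end{Lem}

\begin{proof}
Outside probability $e^{-MN}$, all the variables are bounded by a constant depending on $M$. Replace negative diagonal entries by zero. Round the entries and the numbers $(Z_i-\rho)_+$ towards zero, to multiples of a small mesh. On the event in question this produces a $\lambda$-admissible pattern from a finite list independent of $n$. By \eqref{eq:entry}, Lemma \ref{lem:deg} and independence, a given $(K,s)$ is produced with probability at most $e^{-N(\cE(K,s)-o(1))}$. The cycle rank does not increase on passing to a subgraph, so $\cE(K,s)\ge J(\lambda)-\gamma(\cyc(\Gamma)-1)$.
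\end{proof}

\subsection{Proof of the large deviation lower bound}

\begin{Pro}\label{prop:lower}
Let $2\sqrt\rho<\lambda<\lambda'$. Then $\liminf N^{-1}\log\PP(\lambda_1(Y)>\lambda)\ge-J(\lambda')_+$. If $J(\lambda')<0$, the event $\{\lambda_1(Y)\le\lambda\}$ is negligible.
\end{Pro}

\begin{proof}
Take a $\lambda'$-admissible pattern of finite energy. If $\beta_-\le\beta_+$, replace the entries of $K$ by their moduli. Let $v$ be a top eigenvector of $K+m_\rho(\lambda')\diag(s)$. Delete the entries with $K_{ij}v_iv_j<0$, and keep a component on which the Rayleigh quotient of $v$ is largest. These steps increase neither the energy nor the cycle rank. We obtain a connected pattern on $[k]$ and a unit vector $v$ with
\begin{equation}\label{eq:strict}
K_{ij}v_iv_j\ge0\ \text{ for all }i,j,\qquad \langle v,Kv\rangle+m\sum_is_iv_i^2>\frac1m .
\end{equation}
Put $J_0:=\cE(K,s)+\gamma(\cyc(K)-1)$. Fix a rooted spanning tree $\sT$ of the graph of $K$ and a small $\delta>0$.

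\emph{Step 1: many copies of $\sT$.} Take disjoint sets $V_1,\dots,V_k\subset[n]$ of size $n_1:=\lfloor n/\log n\rfloor$, and let $V_0$ be the rest. Make $\lfloor n_1/2\rfloor$ attempts to embed $\sT$ in $\Xi$, with vertex $i$ sent into $V_i$. An attempt picks an unused vertex for the root. Then, for each parent $i$ and child $j$ in turn, it picks an unused neighbour in $V_j$ of the vertex chosen in $V_i$, if there is one. Picked vertices become used.

No pair is examined twice. So, given the past, an attempt succeeds with probability at least $(1-e^{-pn_1/2})^{k-1}\ge(c/\log n)^{k-1}$. Let $R:=f(Y_{V_0})$. By a binomial tail bound and Lemma \ref{lem:esd}, there is an event $\Omega$ with $\PP(\Omega^c)\le\exp(-n^{1-o(1)})$ on which we find $n^{1-o(1)}$ disjoint copies and $|V_0|^{-1}\Tr R\ge m-\delta$. We now condition on $Y_{V_0}$ and on the blocks $\Xi_{V_i,V_j}$ for $\{i,j\}\in\sT$, and assume that $\Omega$ holds.

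\emph{Step 2: one copy.} Label the vertices of a copy by $1,\dots,k$, and let $x_i:=(Y_{ij})_{j\in V_0}$. Consider the following independent events.
\begin{itemize}
\item $E_0$: the graph induced by $\Xi$ on the copy is that of $K$, and $Y_{ij}/K_{ij}\ge1$ whenever $K_{ij}\ne0$.
\item $E_i$, for $i\in[k]$: $\rho+s_i-\delta\le\|x_i\|^2\le C$, and $x_i$ has at most $\sqrt{n(d+N)}$ nonzero entries.
\end{itemize}
The support condition fails on a negligible event, since $\sqrt{n(d+N)}\gg d+N$. The graph of $K$ has $\cyc(K)$ edges outside $\sT$. So for large $C$, \eqref{eq:entropy}, \eqref{eq:entry} and Lemma \ref{lem:deg} show that all these events hold with probability at least $e^{-N(J_0+\gamma+o(1))}$.

Given these events, the $x_i$ are independent and each has exchangeable coordinates. Also $\langle x_i,\be\rangle=o(1)$, because the supports have size $o(n)$. Thus $\|\EE x_i\|=o(1)$ and $\EE\langle x_i,Rx_j\rangle=o(1)$ for $i\ne j$. For $x:=\sum_iv_ix_i$, Lemma \ref{lem:perm} gives
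\[
\EE\langle x,Rx\rangle\ge(m-\delta)\sum_iv_i^2(\rho+s_i-\delta)-o(1).
\]
As $\langle x,Rx\rangle$ is bounded, it exceeds its mean minus $\delta$ with probability bounded below. When it does, take $u:=(v,Rx)$, supported on the copy and $V_0$. Since $(\lambda-t)f(t)^2\le f(t)$,
\[
\langle u,(Y-\lambda)u\rangle\ge\langle v,Kv\rangle-\lambda+\langle x,Rx\rangle>0
\]
for small $\delta$, by \eqref{eq:m} and \eqref{eq:strict}. So $\lambda_1(Y)>\lambda$.

\emph{Step 3: conclusion.} Different copies use disjoint sets of the remaining variables. Hence on $\Omega$ the conditional probability of $\{\lambda_1(Y)\le\lambda\}$ is at most $\exp(-e^{-N(J_0+o(1))})$. Optimising over the pattern gives the first claim. If $J_0<0$, then $\gamma>0$ and $N\asymp\log n$, so both this bound and $\PP(\Omega^c)$ are negligible.
\end{proof}

\section{Concentration of quadratic forms over flat vectors}\label{sec:conc}

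In this section and the next, $\rho=1$. As $\sigma^2\sim d$, we work with $X$ and take $N=d^{\vt/2}\gg\log n$. We first quote a result that is also needed in Section \ref{sec:crit}. Its part (b) combines a bound on the nonbacktracking spectral radius with the Ihara--Bass formula.

\begin{The}[{\cite[Theorems 2.5 and 2.7, Lemma 4.1]{BBK}}]\label{thm:bbk}
Let $\sH\in\cH_n$ have independent centred entries on and above the diagonal. Suppose $\sum_j\EE\sH_{ij}^2\le1$, $\EE\sH_{ij}^2\le\kappa/n$ and $|\sH_{ij}|\le1/q$, where $\kappa\ge1$ and $1\le q\le n^{1/10}\kappa^{-1/9}$. The following hold with universal constants.
\begin{enumerate}
\item[(a)] $\EE\|\sH\|\le2+C\sqrt{\log n}/q$.
\item[(b)] Let $\delta>0$. With probability at least $1-Cn^{3-cq\log(1+\delta)}$, the matrix
\[
\cM(z):=\mathrm{Id}+\diag\Big(\sum_j\frac{\sH_{ij}^2}{z^2-\sH_{ij}^2}\Big)_i-\Big(\frac{z\sH_{ij}}{z^2-\sH_{ij}^2}\Big)_{i,j}
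\]
is invertible for every real $z\ge1+\delta$.
\end{enumerate}
\end{The}

We choose two truncation levels $T<\tau$ and a set $\cD$ of test vectors. If $\vt=2$, put $\ell:=\log(1/p)$ and $D:=d/\ell\ge d/\log n$, and let
\[
k:=\lceil D^{2/3}\rceil,\qquad \cD:=\{w\in\mathbb B^n:\|w\|_\infty\le k^{-1/2}\},\qquad T:=\Big(\ell\wedge\frac d{\log n}\Big)^{1/10},\qquad\tau:=\infty .
\]
Both $\ell$ and $D$ tend to infinity. From $n=D\ell e^\ell$ we get
\begin{equation}\label{eq:klogn}
\log n\le\log D+2\ell,\qquad\text{and hence}\qquad k\log n=o(d).
\end{equation}
If $\vt<2$, let $\cD:=\mathbb B^n$, $T:=(d/N)^{1/4}$ and $\tau:=\eta\sqrt d$, for a small constant $\eta>0$. In both cases $T\to\infty$ and $T^2\log n=o(d)$. Write
\[
X=A+B+H-\EE H .
\]
Here $A_{ij}$ and $B_{ij}$ are the centred versions of $X_{ij}\one_{|G_{ij}|\le T}$ and $X_{ij}\one_{T<|G_{ij}|\le\tau}$, and $H_{ij}:=X_{ij}\one_{|G_{ij}|>\tau}$. Note that $\|\EE H\|=o(1)$, and that $H=0$ if $\vt=2$. The role of a variance is played by
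\[
\Sigma:=\sup_{w\in\cD}\sum_{i,j}\xi_{ij}w_i^2w_j^2\le1 .
\]

\begin{Lem}\label{lem:Sigma}
If $\vt=2$, then $\log\EE\exp(MT^2d\,\Sigma)=o(d)$ for every $M>0$.
\end{Lem}

\begin{proof}
For $w\in\cD$, the vector $(w_i^2)_i$ is a convex combination of vectors $k^{-1}\one_S$ with $|S|\le k$. Hence $\Sigma\le k^{-2}\Sigma_0$, where $\Sigma_0:=\max_{|S|=|S'|=k}\sum_{i\in S,j\in S'}\xi_{ij}$. Each of these sums is at most twice a sum of at most $k^2$ independent $\Ber(p)$ variables. As $pe^\ell=1$, we get $\EE e^{\ell\Sigma_0/2}\le n^{2k}2^{k^2}$. Since $T^2\le(D\wedge\ell)^{1/5}$, the number $a:=2MT^2D/k^2$ tends to zero. By Jensen's inequality and \eqref{eq:klogn},
\[
\log\EE e^{MT^2d\Sigma}\le\log\EE e^{a\ell\Sigma_0/2}\le a(2k\log n+k^2)=2MT^2d\Big(\frac{2\log n}{k\ell}+\frac1\ell\Big)=o(d).\qedhere
\]
\end{proof}

For $\lambda>2$, $V\subset[n]$ and $x\in\RR^V$ define
\[
F_x:=\sup_{w\in\cD\cap\RR^V}\big\{2\langle x,w\rangle+\langle w,(A-\lambda)w\rangle\big\}.
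\]

\begin{Pro}\label{prop:A}
Let $|V|\sim n$ and $C_1,\delta>0$. There is $\eps>0$ such that the event $\{F_x>m\|x\|^2+\delta\}$ is negligible, uniformly over deterministic $x$ with $\|x\|\le C_1$ and $|\langle x,\be\rangle|\le\eps$.
\end{Pro}

\begin{proof}
\emph{The mean.} Apply Theorem \ref{thm:bbk}(a) to $A$ divided by a factor $1+o(1)$, with $\kappa=O(1)$ and $q=(\sqrt d/(2T))\wedge n^{1/11}$. This gives $\EE\|A_V\|\le2+o(1)$. Since $\EE\Tr(X-A)^2=o(n)$, Lemma \ref{lem:esd} and the Hoffman--Wielandt inequality show that the spectral measure of $A_V$ tends to $\mu_1$ in probability. Thus $\EE(2-\|A_V\|)_+\to0$, and therefore $\EE(\|A_V\|-2)_+\to0$.

With $f$ as in \eqref{eq:f}, we have $t-\lambda\le-1/f(t)+(t-2)_+$. Completing the square,
\[
F_x\le\langle x,f(A_V)x\rangle+(\|A_V\|-2)_+ .
\]
The law of $A_V$ is invariant under permutations of $V$. So Lemma \ref{lem:perm} gives $\EE F_x\le m\|x\|^2+C\eps^2+o(1)$.

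\emph{Concentration.} Let $F_x^{(ij)}$ be the value of $F_x$ after resampling $(\xi_{ij},G_{ij})$. Let $V^+:=\sum_{i\le j}\EE'(F_x-F_x^{(ij)})_+^2$, where $\EE'$ integrates the new variables. The exponential Efron--Stein inequality \cite[Theorem 2]{BLM} gives $\EE e^{t(F_x-\EE F_x)}\le\EE e^{2t^2V^+}$ for all $t>0$. If $w$ attains $F_x$, then
\[
F_x-F_x^{(ij)}\le2|w_iw_j|\,T(\xi_{ij}+\xi'_{ij})/\sqrt d .
\]
So $V^+\le8T^2(\Sigma+p)/d$, and for every $M$,
\[
\log\EE e^{MN(F_x-\EE F_x)}\le\log\EE\exp\big(16M^2T^2N^2(\Sigma+p)/d\big)=o(N).
\]
The last step uses Lemma \ref{lem:Sigma} and $T^2p\to0$ if $\vt=2$, and $T^2N/d\to0$ if $\vt<2$. Markov's inequality concludes.
\end{proof}

\begin{Pro}\label{prop:B}
Put $\Upsilon(B):=\sup_{w\in\cD}\langle w,Bw\rangle$, and let $\delta,M>0$. Then $\PP(\Upsilon(B)>\delta)\le e^{-MN}$, provided that $\eta$ is small enough when $\vt<2$.
\end{Pro}

\begin{proof}
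We compare $B$ with a Gaussian matrix. Let $g,g',\zeta$ be independent symmetric matrices, the first two with standard Gaussian entries and the third with $\Ber(p\pi_n)$ entries. Set
\[
b_{ij}:=\zeta_{ij}\big(|g'_{ij}|\wedge\tau^{\vt/2}\big)^{2/\vt-1},\qquad\text{so that}\qquad b_{ij}^2\le b_*^2:=\eta^{2-\vt}d/N .
\]
For $\vt=2$ this means $b=\zeta$ and $b_*=1$. For $0\le x<\tau$ and $C'\ge1$,
\[
\PP\big(|W_{ij}|\one_{T<|G_{ij}|\le\tau}>x\big)\le Cpe^{-cT^\vt}e^{-cx^\vt},\qquad \PP(C'|g_{ij}|b_{ij}>x)\ge p\pi_n\PP\big(|g_{ij}|>(x/C')^{\vt/2}\big)^2 .
\]
So we can choose a constant $C'$ and $\pi_n\to0$ such that the second variable stochastically dominates the first. The expectation of a convex function of independent symmetric variables is monotone in their moduli. Hence, by symmetrisation, with $M':=(M+2)/\delta$,
\[
\EE e^{M'N\Upsilon(B)}\le\EE e^{t\Upsilon(g\circ b)},\qquad t:=2C'M'N/\sqrt d,\quad g\circ b:=(g_{ij}b_{ij})_{i,j}.
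\]

Condition on $b$, and let $\Delta:=\max_i\sum_jb_{ij}^2$. By \cite[Theorem 1.1]{BvH}, $\EE_g\|g\circ b\|\le C(\sqrt\Delta+b_*\sqrt{\log n})$. Define $\Sigma'$ like $\Sigma$, with $\zeta$ in place of $\xi$. As a function of $(g_{ij})_{i\le j}$, $\Upsilon(g\circ b)$ has squared Lipschitz constant at most $2b_*^2\Sigma'$. Gaussian concentration gives
\[
\log\EE_ge^{t\Upsilon(g\circ b)}\le Ct\sqrt\Delta+Ctb_*\sqrt{\log n}+t^2b_*^2\Sigma' .
\]
The middle term is $O(\sqrt{N\log n})=o(N)$. The first is at most $N+a\Delta$, where $a:=C^2t^2/N=O(N/d)$. Since $ab_*^2=O(1)$ and $n\EE b_{12}^2=O(\pi_nd)$,
\[
\EE e^{2a\Delta}\le n\exp\big(O(a\pi_nd)\big)=e^{o(N)}.
\]
Finally, $t^2b_*^2=(2C'M')^2\eta^{2-\vt}N$. So $\EE\exp(2t^2b_*^2\Sigma')\le e^N$, by Lemma \ref{lem:Sigma} if $\vt=2$ and for small $\eta$ otherwise. The Cauchy--Schwarz inequality now gives $\EE e^{M'N\Upsilon(B)}\le e^{2N}$, and Markov's inequality concludes.
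\end{proof}

\section{Large deviation upper bound in the supercritical regime}\label{sec:super}

\begin{Pro}\label{prop:super}
If $\rho=1$ and $2<\lambda<\lambda'$, then $\limsup N^{-1}\log\PP(\lambda_1(X)\ge\lambda')\le-J(\lambda)$.
\end{Pro}

In the proof, $\delta:=(\lambda'-\lambda)/4$ and $M$ is an arbitrary large constant.

\subsection{Laplace transforms in the sub-Gaussian case}
Let $\vt=2$ and $\psi(\theta):=L(\theta)-1-\theta$. For a unit vector $v$, put $a_\pm:=\sum_{i:\pm v_i>0}v_i^2$ and
\begin{gather*}
\beta(v):=(\beta_+a_++\beta_-a_-)\vee(\beta_-a_++\beta_+a_-),\qquad Q(v):=\frac\alpha2\sum_iv_i^4+2\sum_{i<j}\beta_{\sgn(v_iv_j)}v_i^2v_j^2,\\
\Phi_v(\theta):=\frac{\theta-\theta^2Q(v)}{m^2}-\sum_i\psi(\theta v_i^2).
\end{gather*}

\begin{Lem}\label{lem:laplace}
Let $\eps\in(0,1)$. The following hold uniformly over $S\subset[n]$ of size $k$ and unit vectors $v\in\RR^S$, with $x:=X_{S^c,S}v$.
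\begin{enumerate}
\item[(i)] $\log\EE\exp(td\langle v,X_Sv\rangle)\le t^2d(Q(v)+\eps)$ for $t\ge0$.
\item[(ii)] If $0\le2\theta(\beta(v)+\eps)\le1-\eps$, then $\log\EE\exp(\theta d\|x\|^2)\le d\big(\theta+\sum_i\psi(\theta v_i^2)\big)+o(d)$.
\item[(iii)] The event $\{|\langle x,\be\rangle|>\eps\}$ is negligible.
\end{enumerate}
\end{Lem}

\begin{proof}
Let $\mu(t):=\EE e^{tG_{12}}-1\ge0$. Assumption \ref{hyp} gives $\log(1+\mu(t))\le(\beta_{\sgn t}+\eps)t^2/2$ for large $|t|$. On bounded intervals $\mu(t)\le Ct^2$. So there is $p_0=p_0(\eps)\in(0,1)$ with
\begin{equation}\label{eq:p0}
\log(1+p_0\mu(t))\le(\beta_{\sgn t}+\eps)t^2/2\qquad\text{for all }t\in\RR .
\end{equation}
The same holds for $G_{11}$ and $t\ge0$, with $\alpha$ in place of $\beta_+$. As $p\le p_0$ eventually, (i) follows from independence.

For (ii), $d\|x\|^2$ is a sum of at most $n$ independent copies of $U^2$, where $U=\sum_{i\in S}v_iW_{ij}$ and $j\notin S$. Let $g$ be a standard Gaussian and $y_i:=\mu(\sqrt{2\theta}gv_i)\ge0$. Then $\EE y_i=L(\theta v_i^2)-1$, and
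\[
\EE e^{\theta U^2}=\EE\prod_i(1+py_i)\le1+p\sum_i\EE y_i+\Big(\frac p{p_0}\Big)^2\,\EE\prod_i(1+p_0y_i).
\]
The inequality comes from comparing the terms of degree at least two. By \eqref{eq:p0}, the last expectation is at most $\EE e^{\theta(\beta(v)+\eps)g^2}\le\eps^{-1/2}$. Since $np^2=o(d)$, (ii) follows.

For (iii), use $\log\EE e^{tW_{12}}\le Cpt^2$ for $|t|\le1$. It gives $\log\EE e^{\pm Md\langle x,\be\rangle}\le CM^2pd=o(d)$ for every $M$.
\end{proof}

The next lemma is deterministic. It is proved in Section \ref{sec:var}.

\begin{Lem}\label{lem:dual}
Let $0<J'<J(\lambda)$. For every unit vector $v$ there is $\theta\in[0,4m^2J']$ such that $2\theta\beta(v)\le1$ and $\Phi_v(\theta)\ge J'$.
\end{Lem}

\subsection{Proof of Proposition \ref{prop:super} for $\vt=2$}
We first claim that, uniformly over $S$ of size $k$ and unit $v\in\RR^S$,
\begin{equation}\label{eq:fixedv}
\PP\big(\langle v,X_Sv\rangle+m\|X_{S^c,S}v\|^2\ge\lambda\big)\le e^{-d(J(\lambda)-o(1))}.
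\end{equation}
Take $\theta$ from Lemma \ref{lem:dual} and put $\theta':=(1-\eps')\theta$, with $\eps'\in(0,1)$. By concavity $\Phi_v(\theta')\ge(1-\eps')J'$. As $\theta$ is bounded, $\theta'$ meets the condition of Lemma \ref{lem:laplace}(ii) for all small $\eps$, independently of $v$. The two terms in \eqref{eq:fixedv} are independent, and $\lambda/m-1=m^{-2}$. So Chernoff's bound with parameter $\theta'd/m$ bounds the probability by $\exp(-d(\Phi_v(\theta')-C\eps-o(1)))$. Letting $\eps,\eps'\to0$ and $J'\uparrow J(\lambda)$ proves the claim.

For each $S$ of size $k$, fix a $d^{-1}$-net of the unit ball of $\RR^S$ with at most $(3d)^k$ points. By \eqref{eq:klogn} there are $e^{o(d)}$ pairs $(S,v)$ with $v$ in the net. For such a pair, $x=X_{S^c,S}v$ is independent of $A_{S^c}$. Lemma \ref{lem:laplace}(ii) with a small $\theta$ shows that $\|x\|\le C_1$ outside probability $e^{-2Md}$, for a suitable $C_1$. Now combine Lemma \ref{lem:laplace}(iii), Proposition \ref{prop:A} with $V=S^c$, Proposition \ref{prop:B} and \eqref{eq:rows}. Outside probability $3e^{-Md}$, the columns of $X$ have bounded norms,
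\[
\Upsilon(B)\le\delta,\qquad\text{and}\qquad F_x\le m\|x\|^2+\delta\ \text{ for all pairs }(S,v).
\]

Suppose that this holds and that $\lambda_1(X)\ge\lambda'$. Let $u$ be a unit top eigenvector, and let $S$ index its $k$ largest coordinates in modulus. Then $u_{S^c}\in\cD$. Replacing $u_S$ by the nearest net point $v$ changes $\langle u,(X-\lambda)u\rangle\ge4\delta$ by $O(\sqrt k/d)=o(1)$. Hence
\[
3\delta\le\langle v,(X_S-\lambda)v\rangle+F_x+\Upsilon(B)\le\langle v,X_Sv\rangle+m\|x\|^2-\lambda\|v\|^2+2\delta .
\]
So $v\ne0$, and the event in \eqref{eq:fixedv} holds for $v/\|v\|$. A union bound over the pairs ends the proof, since $M$ is arbitrary.\qed

\subsection{Proof of Proposition \ref{prop:super} for $\vt<2$}
Choose $\eta$ by Proposition \ref{prop:B}. The probability that $H$ has at least $j$ nonzero entries on or above the diagonal is at most $(n^2e^{-c\eta^\vt N})^j$. So there is a constant $k$ such that, outside probability $e^{-MN}$, $H$ is supported on $S\times S$ for some set $S$ of size $k$.

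The vectors $x$ with at most $k$ nonzero entries and $\|x\|\le1/m$ satisfy $\langle x,\be\rangle=o(1)$. They admit nets of any fixed mesh with $O(n^k)=e^{o(N)}$ points. Also, $F_x$ is $2$-Lipschitz in $x$. By Proposition \ref{prop:A} with $V=[n]$, outside a negligible event $F_x\le m\|x\|^2+\delta$ for all these vectors.

Let $u$ be a unit top eigenvector. The choice $x=u_S/m$, $w=u$ gives $\langle u,(A-\lambda)u\rangle\le\delta-\|u_S\|^2/m$. If $\lambda_1(X)\ge\lambda'$ and $\Upsilon(B)\le\delta$, it follows that
\[
4\delta\le\big(\lambda_1(H_S)-1/m\big)\|u_S\|^2+2\delta+o(1).
\]
Thus $\lambda_1(H_S)\ge1/m+\delta$. Now $H_S=(1+o(1))Y^\Gamma$ for some graph $\Gamma$ on $S$. Lemma \ref{lem:finite} and a union bound over the $e^{o(N)}$ pairs $(S,\Gamma)$ end the proof.\qed

\section{Large deviation upper bound in the critical and subcritical regimes}\label{sec:crit}

Here $\gamma>0$, so $N\asymp\log n$ and $d$ is at most a power of $\log n$.

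\begin{Pro}\label{prop:crit}
If $\gamma>0$ and $2\sqrt\rho<\lambda<\lambda'$, then $\limsup N^{-1}\log\PP(\lambda_1(Y)\ge\lambda')\le-J(\lambda)$.
\end{Pro}

Let $\eps:=(\lambda'-\lambda)/2$ and fix a large integer $M$. Choose $\delta\in(0,1)$ with
\begin{equation}\label{eq:delta}
2(1+\delta)^2\sqrt{\rho+\delta}+\delta<\lambda,\qquad(m+1)\delta<\eps .
\end{equation}
For $0<\eta\le\delta$, the set of \emph{atypical} vertices is
\[
\cA:=\Big\{i:\ \sum_{j\ne i}Y_{ij}^2>\rho+\delta\ \text{ or }\ \max_j|Y_{ij}|>\eta\Big\}.
\]

\subsection{Removing the atypical vertices}

\begin{Lem}\label{lem:typical}
If $\eta$ is small enough, then $\lambda_1(Y_{\cA^c})\le\lambda$ with probability at least $1-n^{-M}$.
\end{Lem}

\begin{proof}
Let $Y'_{ij}:=Y_{ij}\one\{i\ne j,\ |Y_{ij}|\le\eta\}$. As $G_{12}$ is centred,
\[
\|\EE Y'\|\le\frac d{\eta\sigma^2}\,\EE\big[G_{12}^2\one_{|G_{12}|>\eta\sigma}\big]=o(1).
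\]
Theorem \ref{thm:bbk} applies to $\sH:=(Y'-\EE Y')/\sqrt{\rho+\delta}$, with $\kappa=1$ and $q=\sqrt{\rho+\delta}/(2\eta)$. Take $\eta$ so small that $4/q\le\delta$ and the event in part (b) has probability at least $1-n^{-M}$. Since $\cM(z)\to\mathrm{Id}$ as $z\to\infty$, on that event $\cM(z)$ is positive definite at $z=1+\delta$, by continuity. Moreover
\[
\frac{\sH_{ij}^2}{z^2-\sH_{ij}^2}\le\Big(1+\frac2q\Big)\sH_{ij}^2,\qquad\Big|\frac{z\sH_{ij}}{z^2-\sH_{ij}^2}-\frac{\sH_{ij}}z\Big|\le\frac2q\sH_{ij}^2 .
\]
For $i\notin\cA$ we have $\sum_j\sH_{ij}^2\le1+o(1)$. So every $u$ supported on $\cA^c$ satisfies
\[
\frac1z\langle u,\sH u\rangle\le\sum_i\Big(1+\Big(1+\frac4q\Big)\sum_j\sH_{ij}^2\Big)u_i^2\le2(1+\delta)\|u\|^2 .
\]
On $\cA^c$, the matrix $Y-Y'$ is diagonal with norm at most $\eta$. The claim follows from \eqref{eq:delta}.
\end{proof}

\subsection{The neighbourhood of the atypical vertices}
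Fix $\eta$ as above. In this subsection $\Xi$ is viewed as a graph without its loops. For an integer $r\ge1$, let $U$ be the set of vertices within distance $r$ of $\cA$. Put $\chi:=M+2$. It is important that $\chi$ does not depend on $r$.

\begin{Lem}\label{lem:core}
For every $r$ there is $k_0$ such that the following holds with probability at least $1-2n^{-M}$. Every component $\cC$ of the graph induced on $U$ has a rooted spanning tree that omits fewer than $\chi$ edges. This tree has a subtree, on a set $S$ of at most $k_0$ vertices, which contains the root, the set $\cA\cap\cC$ and the endpoints of the omitted edges.
\end{Lem}

\begin{proof}
By Lemma \ref{lem:deg} and the tail assumptions, $\PP(i\in\cA)\le n^{-c_0}$ for some $c_0=c_0(\delta,\eta)>0$. Let $\sT$ be a tree on a bounded subset of $[n]$, and let $i$ have degree $j$ in $\sT$. The event $\{i\in\cA\}$ depends only on row $i$ and is symmetric in its off-diagonal entries. Hence
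\[
\binom{n-1}jp^j\,\PP(i\in\cA\mid\sT\subset\Xi)=\EE\Big[\binom{\deg_\Xi(i)}j\one_{i\in\cA}\Big]\le C_j(1+d)^jn^{-c_0/2},
\]
by the Cauchy--Schwarz inequality. As $d\gtrsim1$, the conditional probability is $O(n^{-c_0/2})$.

Given $\sT\subset\Xi$, the entries of $W$ remain independent, and each lies in at most two rows. Finner's inequality \cite{Fi} says that $\PP(\bigcap E_i)\le\prod\PP(E_i)^{1/2}$ when each independent coordinate affects at most two of the events $E_i$. So $\nu$ given vertices of $\sT$ are all atypical with conditional probability $O(n^{-c_0\nu/4})$. Therefore the expected number of trees in $\Xi$ with at most $r':=\nu(2r+1)$ vertices, at least $\nu$ of them atypical, is at most $n^{1-c_0\nu/4+o(1)}$. Fix $\nu$ so that this is below $n^{-M}$.

Next, the expected number of connected subgraphs with at most $2\chi r'+1$ vertices and cycle rank $\chi$ is at most $n^{1-\chi+o(1)}\le n^{-M}$. Suppose that subgraphs of neither kind occur.

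A shortest path from a vertex of $\cC$ to $\cA$ stays in $\cC$. So $\cA\cap\cC$ is nonempty, and it is connected by paths in $\cC$ of length at most $2r+1$. If it had $\nu$ elements, joining them one at a time would give an excluded tree. Thus $|\cA\cap\cC|<\nu$, and a breadth-first spanning tree of $\cC$ rooted in $\cA$ has depth at most $r'$. If this tree omitted $\chi$ edges, these edges and the tree paths from their endpoints to the root would form an excluded subgraph. Let $S$ be the union of the tree paths from the root to $\cA\cap\cC$ and to the endpoints of the omitted edges. Then $|S|\le k_0:=1+(\nu+2\chi)r'$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:crit}}
By \eqref{eq:rows}, there is $C_0$ such that $\max_i\sum_jY_{ij}^2\le C_0$ with probability at least $1-n^{-M}$. Choose $r$ with $2(1+C_0+\chi\sqrt{C_0})\le\eps r^2$. We work on this event and on those of Lemmas \ref{lem:typical} and \ref{lem:core}, and suppose that $\lambda_1(Y)\ge\lambda'$. For a vertex $j$ with parent $i$ in one of the spanning trees, any vector $u$ and any $t>0$,
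\begin{equation}\label{eq:tree}
2|Y_{ij}u_iu_j|\le t^{-1}u_j^2+tY_{ij}^2u_i^2 .
\end{equation}

\emph{Step 1: localisation.} Let $u$ be a unit top eigenvector. Put $\omega_i:=\frac\pi2\min\{1,\operatorname{dist}(i,\cA)/r\}$, $u'_i:=u_i\cos\omega_i$ and $u''_i:=u_i\sin\omega_i$. Then $u'$ is supported on $U$, $u''$ is supported on $\cA^c$, and $\|u'\|^2+\|u''\|^2=1$. Furthermore
\begin{equation}\label{eq:ims}
\langle u,Yu\rangle=\langle u',Yu'\rangle+\langle u'',Yu''\rangle+\sum_{i\ne j}Y_{ij}u_iu_j\big(1-\cos(\omega_i-\omega_j)\big).
\end{equation}
Only edges inside $U$ contribute to the last sum, and on them $1-\cos(\omega_i-\omega_j)\le2/r^2$. Use \eqref{eq:tree} with $t=1$ on tree edges, and $|Y_{ij}|\le\sqrt{C_0}$ on omitted edges. This gives
\[
\sum_{i\ne j\in U}|Y_{ij}u_iu_j|\le1+C_0+\chi\sqrt{C_0}.
\]
So the last sum in \eqref{eq:ims} is at most $\eps$. As $\langle u'',Yu''\rangle\le\lambda\|u''\|^2$, we get $\langle u',Yu'\rangle\ge\lambda\|u'\|^2+\eps$. Hence some component $\cC$ has $\lambda_1(Y_\cC)\ge\lambda+\eps$.

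\emph{Step 2: eliminating the trees.} Let $S\subset\cC$ be given by Lemma \ref{lem:core}, and put $Z_i:=\sum_{j\notin S}Y_{ij}^2$ for $i\in S$. An edge of $\cC$ that is not inside $S$ joins a vertex $j\notin S$ to its parent. The vertices of $\cC\setminus S$ are not in $\cA$. So \eqref{eq:tree} with $t=m$ gives, for every $y\in\RR^\cC$,
\[
\langle y,Y_\cC y\rangle\le\big\langle y_S,(Y_S+m\diag(Z_i))y_S\big\rangle+\Big(\frac1m+m(\rho+\delta)+\eta\Big)\|y_{\cC\setminus S}\|^2 .
\]
By \eqref{eq:m} and \eqref{eq:delta}, the last coefficient is less than $\lambda+\eps$. Therefore $\lambda_1(Y_S+m\diag(Z_i))\ge\lambda+\eps$, which implies
\begin{equation}\label{eq:core}
\lambda_1\big(Y_S+m\diag((Z_i-\rho)_+)\big)\ge1/m+\eps .
\end{equation}

\emph{Step 3: the union bound.} The graph induced by $\Xi$ on $S$, now with its loops, is connected. Fix a set $S$ of size $k\le k_0$ and a connected graph $\Gamma$ on it. Then $\Xi$ induces $\Gamma$ with probability at most $p^{k-1+\cyc(\Gamma)}$. This event, the weights $G_S$ and the variables $Z_i$ are all independent. There are at most $n^k$ sets $S$, and by \eqref{eq:entropy},
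\[
n^kp^{k-1+\cyc(\Gamma)}=e^{-N\gamma(\cyc(\Gamma)-1)+o(N)}.
\]
By Lemma \ref{lem:finite}, the probability that some connected $S$ with $|S|\le k_0$ satisfies \eqref{eq:core} is at most $e^{-N(J(\lambda)-o(1))}$. The events we discarded have probability at most $4n^{-M}$, and $M$ is arbitrary.\qed

\section{Analysis of the optimisation problem}\label{sec:var}

\subsection{Regularity, and proofs of the main theorems}

\begin{Lem}\label{lem:reg}
Either $J\equiv+\infty$, or $J$ is finite, continuous, strictly increasing and tends to $+\infty$.
\end{Lem}

\begin{proof}
For $t\ge1$ we claim that
\[
t^\vt\cE(K,s)\le\cE(tK,t^2s)\le t^4\cE(K,s).
\]
Only the term $h$, for $\vt=2$ and $\rho>0$, needs an argument. There $h(s)=\sup_{\theta\ge0}\{\theta s-\rho\psi(\theta)\}$, where
\begin{equation}\label{eq:psi}
\psi(\theta)=\sum_{j\ge2}\frac{\EE G_{12}^{2j}}{j!}\,\theta^j .
\end{equation}
For $a\ge1$, convexity gives $h(as)\ge ah(s)$, and $\psi(a\theta)\ge a^2\psi(\theta)$ gives $h(as)\le a^2h(s)$. This proves the claim.

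A $\lambda$-admissible pattern has $\Tr K^2\ge1/(4m^2)$ or $\max_is_i\ge1/(2m^2)$. As $\vt\le2$, its energy is at least some $c(\lambda)>0$. For $\lambda<\lambda'$ let $t:=m_\rho(\lambda)/m_\rho(\lambda')>1$. The map $(K,s)\mapsto(tK,t^2s)$ is a bijection from the $\lambda$-admissible to the $\lambda'$-admissible patterns. So
\[
J(\lambda)+(t^\vt-1)c(\lambda)\le J(\lambda')\le t^4(J(\lambda)+\gamma)-\gamma ,
\]
and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:light}]
Propositions \ref{prop:lower}, \ref{prop:super} and \ref{prop:crit}, together with Lemma \ref{lem:reg}, give \eqref{eq:main}. For $\lambda<\lambda_*$ the event $\{\lambda_1(Y)\le\lambda\}$ is negligible. If $\lambda_*=2\sqrt\rho$, this follows from Lemma \ref{lem:esd} and $N=o(n)$. Otherwise $J<0$ on $(2\sqrt\rho,\lambda_*)$ and Proposition \ref{prop:lower} applies.

These two tail estimates give the upper bound for closed sets and the convergence to $\lambda_*$. If $\lambda>\lambda_*$ and $J(\lambda)<\infty$, strict monotonicity shows that $\PP(\lambda\le\lambda_1(Y)<\lambda+\delta)=e^{-N(J(\lambda)+o(1))}$ for every $\delta>0$. This gives the lower bound for open sets. By Lemma \ref{lem:reg}, $I$ is a good rate function.
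\end{proof}

\subsection{Duality}
We use the following standard fact. If $E:\RR^q\to[0,\infty]$ is convex with compact level sets, $E(0)=0$, and $E^*$ is its Legendre transform, then
\begin{equation}\label{eq:duality}
\inf\{E(y):\langle a,y\rangle\ge1/m\}=\sup_{\theta\ge0}\big\{\theta/m^2-E^*(\theta a/m)\big\}.
\end{equation}
Let $\vt=2$. For a graph $\Gamma$ and a unit vector $v$, define $Q_\Gamma(v)$ like $Q(v)$, with the sums restricted to the loops and edges of $\Gamma$. Consider the patterns supported on $\Gamma$ with $\langle v,Kv\rangle+m\sum_is_iv_i^2\ge1/m$. By \eqref{eq:duality}, their least energy is
\begin{equation}\label{eq:dualG}
\sup_{\theta\ge0}\Big\{\frac{\theta-\theta^2Q_\Gamma(v)}{m^2}-\sum_ih^*(\theta v_i^2)\Big\}.
\end{equation}
If $\rho=1$, then $h^*=\psi$ on $[0,\infty)$ and $\gamma=0$, so $J(\lambda)=\inf_v\sup_{\theta\ge0}\Phi_v(\theta)$.

\begin{proof}[Proof of Lemma \ref{lem:dual}]
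By \eqref{eq:duality}, the supremum of $\Phi_v$ over $\{\theta\ge0:2\theta\beta(v)\le1\}$ equals
\[
\inf\Big\{\cE(K,s)+\frac t{2\beta(v)}:\ t\ge0,\ \langle v,Kv\rangle+m\sum_is_iv_i^2+mt\ge\frac1m\Big\}.
\]
We show that this is at least $J(\lambda)$ by trading $t$ for a new vertex. We may assume $t>0$ and $\beta(v)>0$. Changing $v$ to $-v$ if necessary, we have $\beta(v)=\sum_i\beta_{\sgn v_i}v_i^2$. Add a vertex $0$ with $K_{00}=s_0=0$ and $K_{0i}:=\sqrt t\,\beta_{\sgn v_i}v_i/\beta(v)$. This adds energy $t/(2\beta(v))$, and $\sum_iK_{0i}v_i=\sqrt t$. Extending $v$ by $v_0:=m\sqrt t$ increases the quadratic form of $K+m\diag(s)-1/m$ by $2mt-mt=mt$. So the new pattern is $\lambda$-admissible.

Hence there is $\theta$ with $2\theta\beta(v)\le1$ and $\Phi_v(\theta)\ge J'$. Write $\Phi_v(\theta)=\theta/m^2-P(\theta)$. By \eqref{eq:psi}, $P(\theta)/\theta^2$ is nondecreasing. If $\theta>4m^2J'$, then $\theta_0:=2m^2J'$ satisfies $P(\theta_0)\le\theta_0^2/(\theta m^2)\le J'$. So $\Phi_v(\theta_0)\ge J'$, and we use $\theta_0$ instead.
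\end{proof}

\subsection{Proof of Proposition \ref{prop:form}}
\emph{Part (c).} Replace each $s_i>0$ by an edge from $i$ to a new leaf $i'$, with weight of modulus $\sqrt{s_i}$ and the sign of the heavier tail. The energy and the cycle rank are unchanged. Extending a test vector by $v_{i'}:=mK_{ii'}v_i$ shows that admissibility is preserved.

\emph{Part (b).} Take an admissible pattern with graph $\Gamma$ and unit test vector $v$. Suppose that $i\ne j$ are not adjacent. Vary $(v_i^2,v_j^2)$, keeping their sum and the signs fixed. Along this segment $Q_\Gamma$ is convex, so at one of the endpoints it is at least its initial value. At both endpoints $\sum_lh^*(\theta v_l^2)$ is at least its initial value for every $\theta$, because $h^*$ is convex and $h^*(0)=0$. By \eqref{eq:dualG}, there is an admissible pattern on one vertex fewer, with no larger energy or cycle rank. Iterating, we reach a complete graph. On $k$ vertices its cycle rank is at least $\binom{k-1}2$, so only finitely many $k$ matter when $\gamma>0$.

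\emph{Part (a), upper bound.} We realise a value $z_\pm$ by a block of one of two kinds. The first is a single vertex with loop weight $r$ and excess degree $s$, of energy $\widehat\varphi(z_\pm)$. The second is a clique on $k$ vertices with weights $z_\pm/(k-1)$, whose energy tends to $z_\pm^2/(4\beta_+)$ as $k\to\infty$. Join the two blocks by the off-diagonal block $-y\,\be\be^{\top}$, of energy $y^2/(2\beta_-)$. On vectors that are constant on each block, $K+m\diag(s)$ acts as
\[
\begin{pmatrix}z_+&-y\\-y&z_-\end{pmatrix}.
\]
Its top eigenvalue is $1/m$ when $y^2=(1/m-z_+)(1/m-z_-)$.

\emph{Part (a), lower bound.} Fix a unit vector $v$, and let $\kappa_\pm:=\sum_{i:\pm v_i>0}v_i^4\in[0,a_\pm^2]$. Then
\[
Q(v)=Q_0+\Big(\frac\alpha2-\beta_+\Big)(\kappa_++\kappa_-),\qquad Q_0:=\beta_+(a_+^2+a_-^2)+2\beta_-a_+a_- .
\]
By \eqref{eq:psi}, $t\mapsto\psi(\sqrt t)$ is convex and vanishes at $0$, so it is superadditive. Hence $\Phi_v(\theta)\ge\Psi(\theta,\kappa_+\theta^2,\kappa_-\theta^2)$, where
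\[
\Psi(\theta,t_+,t_-):=\frac{\theta-\theta^2Q_0-(\alpha/2-\beta_+)(t_++t_-)}{m^2}-\psi(\sqrt{t_+})-\psi(\sqrt{t_-}).
\]
For fixed $\kappa_-$, the map $(\theta,t)\mapsto\Psi(\theta,t,\kappa_-\theta^2)$ is concave on $[0,\infty)^2$, because $Q_0\ge\beta_+\kappa_-$. A segment from the line $t=0$ to the parabola $t=a_+^2\theta^2$ meets the parabola $t=\kappa_+\theta^2$. So the supremum along the last curve is at least the smaller of the suprema along the other two. In bounding $\sup_\theta\Psi$ from below we may therefore assume $\kappa_+\in\{0,a_+^2\}$, and then likewise $\kappa_-\in\{0,a_-^2\}$.

In these four cases the function to be maximised is
\[
\frac{\theta-2\beta_-a_+a_-\theta^2}{m^2}-\varphi_+^*\Big(\frac{\theta a_+}m\Big)-\varphi_-^*\Big(\frac{\theta a_-}m\Big).
\]
Here $\varphi_\pm(z)=z^2/(4\beta_+)$ if $\kappa_\pm=0$, and $\varphi_\pm=\widehat\varphi$ otherwise. Indeed, on $[0,\infty)$ the transforms of these two functions are $\beta_+t^2$ and $\alpha t^2/2+\psi(mt)$. By \eqref{eq:duality}, the supremum equals
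\[
\inf\Big\{\varphi_+(z_+)+\varphi_-(z_-)+\frac{y^2}{2\beta_-}:\ z_\pm,y\ge0,\ a_+z_++a_-z_-+2\sqrt{a_+a_-}\,y\ge\frac1m\Big\}.
\]
The constraint forces the $2\times2$ matrix above to have top eigenvalue at least $1/m$. So either $z_+\vee z_-\ge1/m$, or $y^2\ge(1/m-z_+)(1/m-z_-)$. In both cases the value is at least the right side of \eqref{eq:twoblock}.

Finally, let $\beta_-\le\beta_+$. Replacing the entries of $v$ by their moduli does not increase $\Phi_v$, so we may take $a_-=0$. The constraint becomes $z_+\ge1/m$, and $J(\lambda)=\varphi(1/m)$.\qed

\end{document}
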